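\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Sharp All-Time Floor on Work Extraction from Atoms in a Cavity:
Role of System Size, Disorder and Thermal Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how low the ergotropy of $N$ two-level atoms can fall while they
exchange energy with a lossless cavity mode. In the resonant Tavis--Cummings
model we prove that inverted atoms exposed to $n$ photons keep at least
$N(N-1)/[(2N+2n-1)(2n+5)]$ excitations on average, for every $N\ge2$, every
$n$ and every time. A slightly stronger form of this bound is exact for two
atoms. As $n\to\infty$ the bound is asymptotically attained, uniformly in $N$.
For GHZ-type states in a thermal field, the ergotropy therefore never vanishes
and is of order $N$ at all times. A floor with the same leading coefficient
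survives any detuning, as well as unequal couplings, frequency disorder and
atom--atom interactions of the order of the collective coupling. For a large
thermal photon number $\bar n\le\sqrt N$ the floor is a fraction
$\ln\bar n/(4\bar n)$ of the initial energy, and it is reached under almost
every sufficiently weak collective perturbation. These results extend a recent
numerical study of two to five atoms to all sizes, and they exclude the
zero-ergotropy intervals reported there.
\end{abstract}

\maketitle

\section{Introduction}

The work that a cyclic unitary process can draw from a quantum state is
limited by its ergotropy \cite{ABN}, the energy in excess of that of the
passive state with the same spectrum \cite{PW}. For atoms that stay coupled to
a field this quantity oscillates. If the moment of extraction is not
controlled, the work that can be guaranteed is its infimum over time.

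Much is known about how correlations enter the ergotropy. For locally thermal
states, Touil, \c{C}akmak and Deffner expressed it through a mutual
information and a relative entropy \cite{TCD}. Andolina \emph{et al.} showed
that the energy locked by correlations is negligible in large collective
batteries \cite{Andolina}, and Watanabe, Chen and Venkatesh obtained general
finite-size bounds on it \cite{WCV}. These results compare the ergotropy with
the stored energy. They do not say how much energy remains stored during the
evolution. In open systems, one way to retain energy is to use dark states
\cite{ChuJen}.

The Tavis--Cummings (TC) model \cite{TC} is the basic closed system in which
to ask this question. Its inverted state emits a train of pulses, which has
been described semiclassically \cite{BP,Keeling,BCD}. For the equivalent
trilinear Hamiltonian and its relatives, numerical and approximate treatments
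have long shown that energy conversion is incomplete \cite{WB,DB,FV,BDJ}, and
conservation laws have been used to constrain such processes \cite{Hillery}.
Xing and Ralph recently resummed the successive pulses for vacuum signal and
idler modes \cite{XR}. In limiting regimes, on the other hand, the TC model
transfers energy almost completely \cite{Yang}.

Ibrahim, Anwar and Khan \cite{IAK} studied GHZ-type states of two to five
atoms in a thermal field numerically. They reported intervals of zero
ergotropy that shrink with $N$, a maximum that is not linear in $N$, and a
strong dependence on the initial state. To our knowledge, earlier work gives
no sharp lower bound that holds for all atom numbers, photon numbers and
times, and no extensive all-time bound once the atoms differ or interact.

Here we prove such bounds, together with matching upper bounds. The mechanism
is conservation of the energy variance, whose small value Keeling used to
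count the eigenstates that take part in the dynamics \cite{Keeling}. A
discharged ensemble surrounded by its own photons would have a larger
variance. The atoms can approach the ground state only by becoming squeezed,
and squeezing costs excitations.

Section II specifies the model. Section III relates the ergotropy, the mutual
information and the relative entropy to the number of excited atoms. Section
IV contains the four theorems, their proofs and their consequences, and
Sec.~V concludes.

\section{Hamiltonian Model}

Let $N\ge2$, $K_i=\sigma_i^+\sigma_i^-$ and $K=\sum_iK_i$. With $\hbar=1$ we
consider
\begin{equation}
H=\omega(a^\dagger a+K)+V+W,\qquad V=a^\dagger R^-+aR^+,\qquad
R^\pm=\sum_ig_i\sigma_i^\pm .
\label{H}
\end{equation}
The couplings $g_i$ are real, and $G^2=\sum_ig_i^2>0$. The Hermitian operator
$W$ acts on the atoms and commutes with $K$. We call the model
\emph{symmetric} if $g_i=g$ and $W$ is a function of $K$. The TC model of
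Ref.~\cite{IAK} is the symmetric model with $W=\delta K$, where
$\delta=\omega_0-\omega$. It is resonant if $\delta=0$.

We use the initial state of Ref.~\cite{IAK},
\begin{equation}
\Big[(1-p)|\psi_A\rangle\langle\psi_A|
+p|g\cdots g\rangle\langle g\cdots g|\Big]
\otimes\sum_nP_n|n\rangle\langle n|,
\qquad P_n=\frac{\bar n^n}{(1+\bar n)^{n+1}},
\end{equation}
where $|\psi_A\rangle=\cos\theta|g\cdots g\rangle+\sin\theta|e\cdots e\rangle$.
The weight of the inverted state is $w=(1-p)\sin^2\theta$, and we assume
$w>0$.

Let $\av{\cdot}_n$ denote the expectation value in the state evolved from
$|e\cdots e,n\rangle$, and put
\begin{equation}
k_n(t)=\av{K}_n,\qquad m=n+1,\qquad M=N+n .
\end{equation}
Both $H$ and $K$ commute with $a^\dagger a+K$, so the GHZ coherence does not
affect the distribution of $K$. The branch that starts from
$|g\cdots g,n\rangle$ has $K\le n$. Hence, for every function $\varphi\ge0$,
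\begin{equation}
\av{\varphi(K)}\ge w\sum_nP_n\av{\varphi(K)}_n,\qquad
\av{K}\le w\sum_nP_nk_n+(1-w)\bar n .
\label{branches}
\end{equation}

The inverted state is the only atomic state with $K=N$, so it is an eigenstate
of $W$. With $E=\av{H}_n$, conservation of the variance then gives
\begin{equation}
\av{(H-E)^2}_n=G^2m\qquad\text{for all }t .
\label{var}
\end{equation}
In the symmetric model with $g=1$, the evolution stays in the span of the
Dicke states with $k=0,\dots,N$ excitations and $M-k$ photons. There $V$ has
zero diagonal and couples $k$ to $k+1$ with amplitude
\begin{equation}
b_k=\sqrt{(k+1)(N-k)(M-k)} .
\label{b}
\end{equation}

\section{Ergotropy, Mutual Information, and Relative Entropy}

We define the ergotropy $\epsilon$ of the atomic state $\rho$ with respect to
$\omega_0K$, and we measure it in units of $\omega_0$. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho$, and let
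$P_\rho$ be its passive state. The relations in this section follow
Refs.~\cite{TCD,Andolina,WCV}. We derive them in the form needed below.

In the symmetric model $\rho$ has rank at most $N+1$. The operator $K$ has one
eigenvalue $0$ and $N$ eigenvalues $1$, so the passive energy is
$1-\lambda_1$. Since $\lambda_1$ is at least the probability of $K=0$,
\begin{equation}
\epsilon=\av{K}-1+\lambda_1\ \ge\ \av{\max(K-1,0)} .
\label{erg}
\end{equation}

Without symmetry, at least $2^r$ configurations have $K\le r$ for each
$r\le N$. The $i$th eigenvalue of $K$ is thus at most $1+\log_2i$. Because
$\lambda_i\le1/i$, the passive energy is at most $1+S(\rho)/\ln2$, where $S$
is the von Neumann entropy. A mode with mean photon number $x$ has entropy at
most $1+\ln(1+x)$. The Araki--Lieb inequality \cite{AL} bounds $S(\rho)$ by
the conserved total entropy plus the field entropy, so
$S(\rho)\le\ln2+2+2\ln(1+N+\bar n)$. Every model of the form (\ref{H})
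therefore satisfies
\begin{equation}
\av{K}-5-2\log_2(1+N+\bar n)\le\epsilon\le\av{K} .
\label{erggen}
\end{equation}

In the symmetric model each atom has a diagonal state $\rho_1$, because the
initial coherence connects total excitation numbers that differ by $N\ge2$.
Let $u=\av{K}/N\in(0,1)$, let $H_2$ be the binary entropy in nats, and put
$\beta(t)=\ln[(1-u)/u]$. The multipartite mutual information $I$ and the
relative entropy $D=D(P_\rho\|\rho_1^{\otimes N})$ are
\begin{equation}
I=NH_2(u)-S(\rho),\qquad
D=-N\ln(1-u)+\beta(t)(1-\lambda_1)-S(\rho).
\label{ID}
\end{equation}
Subtracting gives the identity of Ref.~\cite{TCD},
\begin{equation}
I-D=\beta(t)\,\epsilon .
\label{identity}
\end{equation}
Here $\beta(t)$ is the instantaneous inverse temperature of a single atom. It
differs in general from that of the field, and it is negative when $u>1/2$.

\section{Analytical Results and Discussion}

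\subsection{System size}

We begin with the lower bound.

\begin{theorem}
In the resonant TC model, for all $N\ge2$, $n\ge0$ and $t$,
\begin{equation}
k_n(t)\ge f_n:=\frac{N(N-1)}{(2N+2n-1)(2n+3+\zeta)},
\label{f}
\end{equation}
where
\[
\zeta=\frac{3(N-2)(2n+1)}{(N+n)(N+2n)-2(N-1)}\in[0,2].
\]
For all $\bar n$ and $t$, the ergotropy obeys
\begin{equation}
\epsilon(t)\ge w\sum_nP_n\max\{f_n/2,\ f_n-1\}>0 .
\label{floor}
\end{equation}
For $N=2$, the bound (\ref{f}) is attained for every $n$. For $N=2$ and $w=1$,
the bound (\ref{floor}) equals $\inf_t\epsilon=\sum_nP_n(2n+3)^{-2}$ for every
$\bar n$.
\end{theorem}

\begin{proof}
Set $g=1$ and let $\psi_k$ be the Dicke amplitudes. With $b_N=0$,
Eq.~(\ref{var}) reads
\[
Nm=b_0^2|\psi_1|^2+\sum_{l=0}^{N-1}|b_l\psi_l+b_{l+1}\psi_{l+2}|^2 .
\]
Define
\[
c=\frac{m(2M-1)}{N-1}=1+\frac{M(2n+1)}{N-1},\qquad
Q=M+c-1=\frac{M(N+2n)}{N-1}>N .
\]
To the $l$th term apply $|x+y|^2\ge(1-\tau)|x|^2-(\tau^{-1}-1)|y|^2$ with
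$\tau=(M-l-1)/(Q-l)$. For $l=N-1$ there is no $y$, and we use only
$\tau\ge0$. We have $1-\tau=c/(Q-l)$ and $\tau^{-1}-1=c/(M-l-1)$. For
$k\ne1$, the resulting coefficient of $|\psi_k|^2$ is
\begin{align*}
F(k)&=\frac{c(k+1)(N-k)(M-k)}{Q-k}-ck(N-k+1)\\
&=c(N-2k)-c(c-1)\frac{(k+1)(N-k)}{Q-k}.
\end{align*}
The coefficient of $|\psi_1|^2$ is at least $b_0^2=NM$, which exceeds
$F(0)=cNM/Q$.

The last fraction in $F$ equals an affine function of $k$ minus
$(Q+1)(Q-N)/(Q-k)$, so it is concave for $k<Q$. Thus $F$ is convex, and
$F(k)\ge F(0)-k\Lambda$ for $k\ge2$, where $\Lambda=[F(0)-F(2)]/2$. It follows
that
\[
Nm\ge F(0)-\Lambda\av{K\mathbf 1_{K\ge2}}_n .
\]
Substituting $c$ and $Q$ gives
\begin{align*}
\frac Qc[F(0)-Nm]&=\frac{N(N-1)M}{2M-1},\\
\frac Qc\Lambda&=2M+(c-1)(N-1)+\frac{3(N-2)(c-1)}{Q-2}=M(2n+3+\zeta).
\end{align*}
Hence $\av{K\mathbf 1_{K\ge2}}_n\ge f_n$, which implies (\ref{f}). The
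denominator of $\zeta$ exceeds $(N-2)(N+3n)$, so
$\zeta\le3(2n+1)/(N+3n)\le2$. The function $\max(K-1,0)$ dominates both
$\frac12K\mathbf 1_{K\ge2}$ and $K\mathbf 1_{K\ge2}-1$, so (\ref{floor})
follows from Eqs.~(\ref{branches}) and (\ref{erg}).

For $N=2$, put $\nu_n=\sqrt{2(2n+3)}$. Up to a common phase,
$\psi_1\propto\sin\nu_nt$ and $\psi_2=[n+2+(n+1)\cos\nu_nt]/(2n+3)$. When
$\cos\nu_nt=-1$ we get $k_n=2/(2n+3)^2=f_n$.

To treat the thermal field, write $\nu_n=\ell\sqrt{2q}$ with $\ell$ odd and
$q$ odd and square-free. The numbers $\sqrt{2q}$ are rationally independent
\cite{Bes}. By Kronecker's theorem, any finite set of the phases
$\sqrt{2q}\,t$ can be brought arbitrarily close to $\pi$ modulo $2\pi$ at
once. The same then holds for the phases $\nu_nt$, since each $\ell$ is odd.
For $w=1$ the populations of $K=0,1,2$ approach $(1-x,0,x)$ along such times,
with $x=\sum_nP_n(2n+3)^{-2}\le1/9$. Equation (\ref{erg}) gives
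$\epsilon\to x$.
\end{proof}

At fixed $n$, $f_n/N\to1/(4n+6)$ as $N\to\infty$. Therefore
\begin{equation}
\liminf_{N\to\infty}\ \inf_t\frac{\epsilon(t)}N
\ge w\sum_n\frac{P_n}{4n+6}.
\label{extensive}
\end{equation}
The ergotropy is thus extensive even at the least favourable time.

The form of $f_n$ has a simple interpretation. The variance in the discharged
state is $G^2M$, and it must be reduced to $G^2m$. An oscillator squeezed by
$e^{-2r}=m/M$ contains $\sinh^2r=(N-1)^2/(4mM)$ quanta. The next theorem shows
that the first emission pulse already comes down to this level.

\begin{theorem}
In the resonant TC model there is a time
$t_*=O\big([1+\ln(1+N/m)]/(g\sqrt{N+m})\big)$ at which
\begin{equation}
k_n(t_*)=\frac{N^2}{4m(N+m)}
\Big[1+O\Big(\sqrt{\tfrac1N+\tfrac1m}\Big)\Big],
\label{pulse}
\end{equation}
with absolute implied constants. Moreover,
\begin{equation}
\lim_{n\to\infty}\ \sup_{N\ge2}\
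\Big|\frac{\inf_tk_n(t)}{f_n}-1\Big|=0 .
\label{uniform}
\end{equation}
\end{theorem}

\begin{proof}
We expand about a classical orbit, in the spirit of Hepp \cite{Hepp}. The
estimates have to be uniform over the logarithmically long escape from the
inverted state. Set $g=1$ and $\Omega^2=N+m$. The letter $C$ denotes absolute
constants.

\emph{Step 1: equations of motion.}
Let $J=N-K$, with eigenvectors $|j\rangle$. The initial state is $|0\rangle$.
We have $V=B+B^\dagger$, where $B|j\rangle=h_j|j+1\rangle$ and
$h_j^2=(j+1)(N-j)(m+j)$. In the Heisenberg picture,
$\dot J=i(B^\dagger-B)$, $[\dot J,J]=iV$, and
\[
\ddot J=2(h_J^2-h_{J-1}^2)=\Phi(J),\qquad
\Phi(x)=2Nm+(4N-4m+2)x-6x^2 .
\]
Let the scalar function $y$ solve $\ddot y=\Phi(y)$ with $y(0)=\dot y(0)=0$.
Then
\begin{equation}
\dot y^2=4y(y_+-y)(y+y_-),\qquad y_+=N+d,\qquad y_-=m+d-\tfrac12,
\label{orbit}
\end{equation}
where $d\in(0,\frac12)$ solves $d(\Omega^2+d-\frac12)=N/2$. Equivalently,
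$y_+y_-=Nm$. Put $Z=y_++y_-$, so that $|Z-\Omega^2|\le\frac12$.

Let $t_*$ be the first time at which $y=y_+$. The standard bound on the
complete elliptic integral \cite{DLMF} gives
\[
t_*=\int_0^{\pi/2}\frac{d\phi}{\sqrt{y_-+y_+\sin^2\phi}}
\le\frac{\ln(Z/y_-)+\pi}{2\sqrt Z},
\]
so $2\Omega t_*\le\ln(\Omega^2/m)+C$. Define the scales
\[
Y(t)=me^{2\Omega t},\qquad s(t)=\sqrt{Nm}\,e^{2\Omega t}/\Omega .
\]
From $\ddot y\le2Nm+4\Omega^2y$ we get $y\le(Nm/\Omega^2)\sinh^2\Omega t$ and
$\dot y\le(Nm/\Omega)\sinh2\Omega t$. On $[0,t_*]$ we therefore have
\begin{equation}
\begin{gathered}
y\le Y,\qquad 0\le\dot y\le\sqrt{Nm}\,s\le\Omega Y,\qquad
\tfrac12\le s^2\le C\Omega^2N/m,\\
\int_0^{t_*}\big(Y/\Omega+\Omega e^{-2\Omega t}\big)\,dt\le C .
\end{gathered}
\label{scales}
\end{equation}

\emph{Step 2: a tail bound.}
We use an exponential weight of Combes--Thomas type \cite{CT}. In the
Schr\"odinger picture let $\phi=e^{\xi(t)J}e^{-iVt}|0\rangle$ with $\xi>0$.
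Then
\[
\frac{d}{dt}\|\phi\|^2\le
\langle\phi|\,2\dot\xi J+2(h_J+h_{J-1})\sinh\xi\,|\phi\rangle,
\qquad h_j+h_{j-1}\le\Omega(2j+m).
\]
Choose $\dot\xi=-2\Omega\sinh\xi$ and $\xi(0)=1$. The terms in $J$ cancel and
leave $\frac{d}{dt}\ln\|\phi\|^2\le-m\dot\xi$, so $\|\phi\|^2\le e^m$. Since
$\tanh(\xi/2)=\tanh(\frac12)e^{-2\Omega t}$, we have $2\xi\ge m/Y$. Hence
$\av{e^{mJ/Y}}_n\le e^m$, and
\begin{equation}
\av{J^6\mathbf 1_{J>2Y}}_n\le Y^6\sup_{x>2}x^6e^{-m(x-1)}\le CY^6/m^2 .
\label{tail}
\end{equation}

\emph{Step 3: the fourth moment.}
Return to the Heisenberg picture, and let $\eta=J-y$ and
$X_\pm=\eta\pm\dot\eta/(2\Omega)$. With $\Theta=8m-2+6(J+y)$ we have
$\ddot\eta=(4\Omega^2-\Theta)\eta$. For signs $\alpha,\gamma$ this gives
$\dot X_\alpha=2\alpha\Omega X_\alpha-\alpha\Theta\eta/(2\Omega)$. Also
$[X_\alpha,\Theta]=3i\alpha V/\Omega$. Thus
\begin{equation}
\frac{d}{dt}X_\alpha X_\gamma=2\Omega(\alpha+\gamma)X_\alpha X_\gamma
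-\frac{\Theta(\alpha\eta X_\gamma+\gamma X_\alpha\eta)}{2\Omega}
-\frac{3i\alpha\gamma}{2\Omega^2}V\eta .
\label{XX}
\end{equation}
Let $a_2=\sum_{\alpha,\gamma}\|X_\alpha X_\gamma|0\rangle\|$. Since
$\eta=(X_++X_-)/2$, we have
$\|\eta|0\rangle\|^2\le\|\eta^2|0\rangle\|\le a_2$. Moreover,
$\|V\|\le(N+1)\Omega\le\Omega^3$. The last term of (\ref{XX}), applied to
$|0\rangle$, therefore has norm at most
\[
C\Omega\sqrt{a_2}\le C\Omega\big(e^{-2\Omega t}a_2+e^{2\Omega t}\big).
\]

For the middle term, $0\le\Theta\le14Y+6J$ implies
\[
\|\Theta X_\alpha X_\gamma|0\rangle\|
\le CYa_2+C\|J\mathbf 1_{J>4Y}X_\alpha X_\gamma|0\rangle\| .
\]
If $m\ge N$, the last norm vanishes because $J\le N\le Y$. Suppose $m<N$. In
the eigenbasis of $J(t)$, the operators $X_\pm$ are tridiagonal, with entries
at most $C(j+Y)$ in row $j$. The last norm is then at most
$C\av{J^6\mathbf 1_{J>2Y}}_n^{1/2}\le CY^3/m\le CYs^2$, by (\ref{tail}) and
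$s^2\ge Y^2/(2m)$.

Combining these estimates and using $s(0)^2\ge\frac12$, we obtain
\[
\frac{d}{dt}\frac{a_2}{s^2}\le
C\Big(\frac Y\Omega+\Omega e^{-2\Omega t}\Big)\Big(\frac{a_2}{s^2}+1\Big).
\]
Initially $a_2\le Cs^2$, because $h_0=\Omega s(0)$ and $h_1\le2h_0$.
Gr\"onwall's lemma and (\ref{scales}) give
\begin{equation}
\|\eta^2|0\rangle\|\le Cs^2\qquad(0\le t\le t_*).
\label{fourth}
\end{equation}

\emph{Step 4: the second moment.}
Write the equation for $\eta$ as $\ddot\eta=\Phi'(y)\eta-6\eta^2$, and note
that $|\Phi'(y)-4\Omega^2|\le CY$. The function $z=\dot y/(2Nm)$ solves
$\ddot z=\Phi'(y)z$ with $z(0)=0$ and $\dot z(0)=1$. Let
$\chi=\dot J(0)|0\rangle$, for which $\|\chi\|^2=Nm$. The vector
$r=\eta|0\rangle-z\chi$ satisfies
\[
\ddot r=\Phi'(y)r-6\eta^2|0\rangle,\qquad r(0)=\dot r(0)=0 .
\]
By (\ref{fourth}), the quantity $a_1=\sum_\pm\|r\pm\dot r/(2\Omega)\|$ obeys
$\dot a_1\le(2\Omega+CY/\Omega)a_1+Cs^2/\Omega$. Hence
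$\|r\|\le Cs^2/\Omega^2$. Since $\|z\chi\|\le s\le C\Omega^2$, it follows that
\begin{equation}
\av{\eta^2}_n=\|z\chi+r\|^2=\frac{\dot y^2}{4Nm}+O(s^3/\Omega^2).
\label{second}
\end{equation}

\emph{Step 5: the turning point.}
The equation for $\eta$ gives
$\frac{d}{dt}\big(\dot y\av{\dot\eta}_n-\ddot y\av{\eta}_n\big)
=-6\dot y\av{\eta^2}_n$.
At $t_*$ we have $\dot y=0$ and $\ddot y=-2y_+Z$. Integrating yields the exact
formula
\[
k_n(t_*)=-d-\av{\eta(t_*)}_n
=-d+\frac3{y_+Z}\int_0^{y_+}\av{\eta^2}_n\,dy .
\]
Insert (\ref{second}) and (\ref{orbit}), and use $2dZ=N+2d^2$. The main term
is
\[
-d+\frac{y_+(y_++2y_-)}{4y_-Z}=\frac{y_+^2}{4y_-Z}+\frac{d(1-2d)}{2Z}.
\]
Since $d\le N/\Omega^2$, this equals $N^2/(4m\Omega^2)$ up to a relative error
$O(1/N+1/m)$. The remainder in (\ref{second}) contributes
$O(s(t_*)^3/\Omega^4)=O((N/m)^{3/2}/\Omega)$, which is a relative error
$O(\Omega/\sqrt{Nm})$. This proves (\ref{pulse}).

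\emph{Step 6: bounded $N$.}
Fix $N$. Let $L_x,L_y,L_z$ be spin-$N/2$ operators with $L_z=J-N/2$, and put
$m'=m+(N-1)/2$. Expanding $h_j$ gives
\[
V=2\sqrt{m'}\,\big[L_x+\{L_z,L_x\}/(4m')+O(m^{-2})\big].
\]
At $t=\pi/(2\sqrt{m'})$, the first term rotates $|0\rangle$ to $|N\rangle$.
The integral of $\{L_z,L_x\}$ along this half turn is
$\pm2\{L_y,L_x\}=\mp i(L_+^2-L_-^2)$. To first order, the only other state
populated is thus $|N-2\rangle$, with amplitude of modulus
$\sqrt{2N(N-1)}/(4m')$. So $k_n=N(N-1)/(4m^2)+O(m^{-3})=f_n[1+o(1)]$.

Any sequence of pairs $(N,n)$ with $n\to\infty$ has a subsequence on which $N$
is constant or tends to infinity. Step 6 covers the first case and
Eq.~(\ref{pulse}) the second. Together with Theorem 1, this proves
(\ref{uniform}).
\end{proof}

\subsection{Detuning, disorder and interactions}

The floor requires neither permutation symmetry nor integrability. Let
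$\kappa=N\max_ig_i^2/G^2$, and let $\Delta$ be any number such that
\begin{equation}
\|[W,R^-]\phi\|\le\Delta\,G^2\langle\phi|K|\phi\rangle^{1/2}
\label{Delta}
\end{equation}
for all atomic vectors $\phi$.

\begin{theorem}
For every model (\ref{H}), every $n$ and every $t$,
\begin{equation}
k_n(t)\ge
\frac{\big(\sqrt{N+n}-\sqrt{n+1}\big)^2}{(2\sqrt{n+1}+\Delta)^2+4+4\kappa}.
\label{robust}
\end{equation}
If $W=\delta K$, this bound holds with $\Delta$ replaced by $0$, however large
$\delta$ is.
\end{theorem}

\begin{proof}
Set $G=1$, $A=a^\dagger R^-$ and $k=k_n(t)$, and let $\psi$ be the evolved
state. For any coefficients $x_i$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Big\|\sum_ix_i\sigma_i^-\phi\Big\|^2\le\sum_i|x_i|^2\,
\langle\phi|K|\phi\rangle .
\label{CS}
\end{equation}
Hence $R^+R^-\le K$. Since $[R^-,R^+]=1-2\sum_ig_i^2K_i$, we also have
$R^-R^+\le K+1$. In the sector where $a^\dagger a=M-K$, it follows that
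$\|A\psi\|^2\le Mk$, that $\|A^\dagger\psi\|^2\le M(k+1)$, and that
\[
[A,A^\dagger]=(M-K)\Big(1-2\sum_ig_i^2K_i\Big)-R^+R^-
\ge M-2\Big(1+\frac{\kappa M}N\Big)K .
\]
Robertson's argument \cite{Robertson}, applied to $A$ and $H-E$, and
Eq.~(\ref{var}) give
\[
|\av{[A,H]}_n|\le\sqrt m\,\big(\|A\psi\|+\|A^\dagger\psi\|\big)
\le\sqrt{mM}\,(1+2\sqrt k).
\]
Now $[A,H]=[A,A^\dagger]+a^\dagger[R^-,W]$. By (\ref{Delta}), the expectation
value of the last term has modulus at most $\Delta\sqrt{Mk}$. Taking real
parts and dividing by $\sqrt M$, we obtain $c_0\le c_1\sqrt k+c_2k$, where
\[
c_0=\sqrt M-\sqrt m,\qquad c_1=2\sqrt m+\Delta,\qquad
c_2=\frac{2(1+\kappa M/N)}{\sqrt M}.
\]
Solving the quadratic gives
\[
k\ge\frac{4c_0^2}{\big(c_1+\sqrt{c_1^2+4c_0c_2}\big)^2}
\ge\frac{c_0^2}{c_1^2+2c_0c_2}.
\]
Since $c_0\le\sqrt M$ and $c_0\sqrt M\le M-m<N$, we have
$2c_0c_2\le4+4\kappa$. This proves (\ref{robust}).

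If $W=\delta K$, then $a^\dagger[R^-,W]=\delta A$. Energy conservation gives
$\av{V}_n=\delta(N-k)$. Thus
$\mathrm{Re}\av{\delta A}_n=\delta^2(N-k)/2\ge0$, and this term can be
dropped.
\end{proof}

As an example, let $\mu$ and $\nu$ be real symmetric matrices with zero
diagonal, and take
\[
W=\sum_i\delta_iK_i+\sum_{i\ne j}\mu_{ij}\sigma_i^+\sigma_j^-
+\sum_{i<j}\nu_{ij}K_iK_j .
\]
In the product basis, the entries of $[W,R^-]$ are bounded in modulus by those
of $\sum_jx_j\sigma_j^-$, where
$x_j=(|\delta_j|+\sum_l|\nu_{jl}|)|g_j|+\sum_l|\mu_{lj}g_l|$. By (\ref{CS}) we
may choose
\[
G\Delta=\max_i|\delta_i|+\max_i\sum_j|\mu_{ij}|+\max_i\sum_j|\nu_{ij}| .
\]
Disorder and interactions may therefore be as large as the collective coupling
$G$, which is of order $g\sqrt N$. For fixed $\Delta$, $\kappa$ and $\bar n$,
Eqs.~(\ref{branches}), (\ref{erggen}) and (\ref{robust}) give
\begin{equation}
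\liminf_{N\to\infty}\ \inf_t\frac{\epsilon(t)}N
\ge w\sum_n\frac{P_n}{(2\sqrt{n+1}+\Delta)^2+4+4\kappa}>0 .
\end{equation}

\subsection{Correlations and zero-ergotropy intervals}

Reference \cite{IAK} associates negative values of $I-D$ with vanishing
ergotropy. By Eq.~(\ref{identity}), however, $I-D<0$ means that the atoms are
inverted and that $\epsilon>0$. At $u=1/2$ one has $I=D$, although
$\epsilon>N/2-1$.

In fact the TC model has no zero-ergotropy interval for any $N\ge2$. At
resonance this follows from Eq.~(\ref{floor}). At any detuning,
Eqs.~(\ref{branches}) and (\ref{erg}) give
$\epsilon\ge wP_0\av{\max(K-1,0)}_0$. The right side is analytic in $t$ and
positive at $t=0$, so its zeros are isolated.

For $0<w<1$, fixed $\bar n$ and large $N$, Theorem 3 and
Eq.~(\ref{branches}) keep $u$ away from $0$ and $1$. Because
$S(\rho)\le\ln(N+1)$, Eq.~(\ref{ID}) becomes
\[
I=NH_2(u)+O(\ln N),\qquad D=-N\ln(1-u)+O(\ln N).
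\]
Both quantities are therefore extensive, uniformly in time and detuning.

\subsection{Thermal photons}

A hot field lowers the floor. The last theorem gives the rate and shows that
no bound that is stable under weak perturbations can have a larger leading
term.

\begin{theorem}
Fix $w$, and let $\bar n\to\infty$ with $N\ge\bar n^2$. For all models with
bounded $\Delta$ and $\kappa$, and for the TC model at any detuning,
\begin{equation}
\inf_t\epsilon(t)\ge[1-o(1)]\,wN\,\frac{\ln\bar n}{4\bar n}.
\label{thermal}
\end{equation}
Conversely, consider the symmetric model with $W=v(K)$, where
$v\in\mathbb R^{N+1}$. There is a neighbourhood of $v=0$, depending on $N$ and
$\bar n$, in which
$\inf_t\epsilon(t)=[1+o(1)]\,wN\ln\bar n/(4\bar n)$ for almost every $v$.
\end{theorem}

\begin{proof}
We have $\sum_nP_n/m=\ln(1+\bar n)/\bar n$. The terms with $n<\ln\bar n$
contribute $O(\ln\ln\bar n/\bar n)$ to this sum, and those with $n>\bar n$
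contribute at most $1/\bar n$. For all other $n$, the bound (\ref{robust})
equals $[1+o(1)]N/(4m)$ uniformly. The loss in (\ref{erggen}) is
$O(\ln N)=o(N/\bar n)$. With Eq.~(\ref{branches}), this proves
(\ref{thermal}).

For the converse we show that different photon sectors come close to their
minima simultaneously. In sector $n$, the operator $V+W$ is a Jacobi matrix
with diagonal $v(k)$ and positive off-diagonal entries $b_k=b_k^{(n)}$. Its
eigenvalues $E_{n,0}<\dots<E_{n,N}$ are simple, so they are real analytic in
$v$ on all of $\mathbb R^{N+1}$. Suppose that a finite integer relation
\[
\sum_{n,l}c_{n,l}E_{n,l}(v)=0,\qquad \sum_lc_{n,l}=0\ \text{ for each }n,
\]
holds on a set of positive measure. It then holds for all $v$.

Fix $k<N$ and choose $v(k)=-x$ and $v(k+1)=x$. Choose $v(l)=T(l-k)$ for $l<k$
and $v(l)=T(l-k-1)$ for $l>k+1$. As $T\to\infty$, the eigenvalues $E_{n,k}$
and $E_{n,k+1}$ tend to $\mp[x^2+(b_k^{(n)})^2]^{1/2}$, and
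$E_{n,l}-v(l)\to0$ for all other $l$. Subtracting the relation at $x=0$ gives
\[
\sum_n(c_{n,k+1}-c_{n,k})
\Big(\sqrt{x^2+(b_k^{(n)})^2}-b_k^{(n)}\Big)=0\quad\text{for all }x .
\]
By (\ref{b}), the branch points $\pm ib_k^{(n)}$ are distinct for distinct
$n$, so these functions of $x$ are linearly independent. Hence
$c_{n,k+1}=c_{n,k}$ for all $n$ and $k$, and all coefficients vanish.

There are countably many relations. For almost every $v$, the differences
$E_{n,l}-E_{n,0}$ with $l\ge1$ are therefore rationally independent. By
Kronecker's theorem, a single time then approximates the states reached at
separately chosen times in any finite set of sectors. Since $0\le k_n\le N$,
\[
\inf_t\sum_nP_nk_n(t)=\sum_nP_n\inf_tk_n(t).
\]
Evaluate each term at its own time $t_*$ from Theorem 2. By continuity in $v$
and dominated convergence, the upper limit of the right side as $v\to0$ is at
most
\[
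\sum_nP_n\frac N{4m}\Big[1+C\sqrt{\tfrac1N+\tfrac1m}\Big]
=[1+o(1)]\,N\,\frac{\ln\bar n}{4\bar n}.
\]
The ground-state branch in Eq.~(\ref{branches}) adds at most
$\bar n\le N/\bar n$, which gives the required upper bound on
$\inf_t\epsilon$. The lower bound (\ref{thermal}) also applies, because
$\kappa=1$ and (\ref{Delta}) holds with $G\Delta=\max_k|v(k+1)-v(k)|$.
\end{proof}

\subsection{Initial atomic state}

The floors above depend on the preparation only through $w$. The same is true
of the maximum, up to a bounded term. The initial atomic state has rank at
most two, so Eqs.~(\ref{branches}) and (\ref{erg}) give, in the TC model,
\begin{equation}
wN-\tfrac12\le\sup_t\epsilon(t)\le wN+(1-w)\bar n .
\end{equation}
For a pure preparation the left side improves to $wN$. At fixed $\bar n$ the
maximum is thus linear in $N$, up to a bounded correction.

We read the angle $\alpha$ in the figure captions of Ref.~\cite{IAK} as
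$\theta$. Its pure GHZ, mixed GHZ and partially entangled states then have
$w=0.5$, $0.4$ and $0.25$. For $\bar n=1$ and every $N\ge9$, their maxima are
strictly decreasing in this order. The advantage reported there for the
partially entangled state at $N=2$ cannot persist in large ensembles.

\section{Conclusion}

Two or more inverted atoms cannot discharge completely into a lossless cavity
mode under the static Hamiltonian (\ref{H}). In the resonant TC model, the
least number of excitations is bounded below by $f_n$ for every atom number
and photon number. This bound is exact for two atoms, and it is asymptotically
exact for large $n$, uniformly in $N$. For GHZ-type states in a thermal field,
the ergotropy is consequently extensive at all times, also in the presence of
detuning, disorder and interactions. In a hot field with $\bar n\le\sqrt N$,
the guaranteed fraction of the initial energy is $\ln\bar n/(4\bar n)$ to
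leading order.

Two questions of optimality remain. For $N\ge3$ and small $n$ we do not claim
that $f_n$ is the best constant. For $N\ge3$ we have also shown that the
thermal floor is attained only under generic weak perturbations; at exactly
$v=0$, our argument would need arithmetic information about the TC spectrum.
Finally, cavity loss and time-dependent control break the conservation law
(\ref{var}). How long the floor survives them is a natural next problem for
cavity quantum batteries.

\begin{thebibliography}{99}
\bibitem{ABN} A. E. Allahverdyan, R. Balian, and Th. M. Nieuwenhuizen,
Europhys. Lett. \textbf{67}, 565 (2004).
\bibitem{PW} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. \textbf{58},
273 (1978).
\bibitem{TCD} A. Touil, B. \c{C}akmak, and S. Deffner, J. Phys. A \textbf{55},
025301 (2022); arXiv:2102.13606.
\bibitem{Andolina} G. M. Andolina, M. Keck, A. Mari, M. Campisi,
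V. Giovannetti, and M. Polini, Phys. Rev. Lett. \textbf{122}, 047702 (2019).
\bibitem{WCV} G. Watanabe, C. Chen, and B. P. Venkatesh, arXiv:2606.10054.
\bibitem{ChuJen} C.-H. Chu and H. H. Jen, arXiv:2610.36704.
\bibitem{TC} M. Tavis and F. W. Cummings, Phys. Rev. \textbf{170}, 379 (1968).
\bibitem{BP} R. Bonifacio and G. Preparata, Phys. Rev. A \textbf{2}, 336
(1970).
\bibitem{Keeling} J. Keeling, Phys. Rev. A \textbf{79}, 053825 (2009);
arXiv:0901.4245.
\bibitem{BCD} O. Babelon, L. Cantini, and B. Dou\c{c}ot, J. Stat. Mech. P07011
(2009); arXiv:0903.3113.
\bibitem{WB} D. F. Walls and R. Barakat, Phys. Rev. A \textbf{1}, 446 (1970).
\bibitem{DB} G. Drobn\'y and V. Bu\v{z}ek, Phys. Rev. A \textbf{50}, 3492
(1994).
\bibitem{FV} M. Fleischhauer and O. Veits, arXiv:quant-ph/9809089.
\bibitem{BDJ} A. Bandilla, G. Drobn\'y, and I. Jex, J. Opt. B \textbf{2}, 265
(2000).
\bibitem{Hillery} M. Hillery, Phys. Rev. A \textbf{31}, 338 (1985);
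M. Hillery, D. Yu, and J. Bergou, Phys. Rev. A \textbf{49}, 1288 (1994).
\bibitem{XR} W. Xing and T. C. Ralph, arXiv:2610.39387.
\bibitem{Yang} H.-Y. Yang, H.-L. Shi, Q.-K. Wan, K. Zhang, X.-H. Wang, and
W.-L. Yang, Phys. Rev. A \textbf{109}, 012204 (2024); arXiv:2312.13444.
\bibitem{IAK} M. Ibrahim, S. J. Anwar, and K. Khan, arXiv:2610.10220.
\bibitem{AL} H. Araki and E. H. Lieb, Commun. Math. Phys. \textbf{18}, 160
(1970).
\bibitem{Bes} A. S. Besicovitch, J. London Math. Soc. \textbf{15}, 3 (1940).
\bibitem{Hepp} K. Hepp, Commun. Math. Phys. \textbf{35}, 265 (1974).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec.~19.9(i):
$\mathsf K(k)+\ln\sqrt{1-k^2}\le\pi/2$ for $0\le k<1$.
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251
(1973).
\bibitem{Robertson} H. P. Robertson, Phys. Rev. \textbf{34}, 163 (1929).
\end{thebibliography}

\end{document}
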